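\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\title{The $F$-signature of Large Generic Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang, Meng, Pande and Tarasova showed that the $F$-signature of the hypersurface defined by the generic $n\times n$ determinant decreases with $n$, and is therefore at most $2/3$ for $n\ge 2$. This leaves open whether it stays bounded away from zero. We settle this in characteristic two: the $F$-signature is $O(n^{-1/24})$. The proof is a Croot--Lev--Pach type rank estimate in which the degree is replaced by a function of highest weights. We deduce that, over a hypersurface of characteristic two, the number of generators of a rank one maximal Cohen--Macaulay module is bounded in terms of the $F$-signature alone. In odd characteristic we only show that the limit is less than $0.617$.
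\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the $F$-signature of determinantal hypersurfaces. Let $k$ be a perfect field of characteristic $p$, let $A=k[[z_1,\dots,z_d]]$, and let $g$ be a non-zero element of the maximal ideal of $A$. For a power $q$ of $p$, write $A_q=A/(z_1^q,\dots,z_d^q)$. The \emph{$F$-signature} of $R=A/(g)$ is
\begin{equation}\label{eq:def}
s(R)=\lim_{q\to\infty}\frac{a_q}{q^{d-1}},\qquad\text{where } a_q=\dim_k\bigl(g^{q-1}A_q\bigr).
\end{equation}
By Fedder's description of Frobenius splittings \cite{F83} (see also \cite{BST13}), $a_q$ is the largest rank of a free direct summand of $R^{1/q}$. Thus \eqref{eq:def} agrees with the definition of Huneke and Leuschke \cite{HL02}. The limit exists \cite{HL02,T12}, and it is positive exactly when $R$ is strongly $F$-regular \cite{AL03}.

The $F$-signature of the rings defined by the $2\times2$ minors of a generic matrix was computed by Watanabe and Yoshida \cite{WY04} (see also Singh \cite{S05}). These rings are toric, and much less is known for larger minors. Let $Z=(z_{ij})$ be an $n\times n$ matrix of variables and let $R_{n,p}=k[[Z]]/(\det Z)$. The best upper bound for $s(R_{n,p})$ that we know of is due to Huang, Meng, Pande and Tarasova.

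\begin{theorem}[\cite{HMPT26}]\label{thm:HMPT}
For every prime $p$, the sequence $s(R_{n,p})$ is non-increasing in $n$. In particular, $s(R_{n,p})\le s(R_{2,p})=2/3$ for all $n\ge2$.
\end{theorem}

They also gave a lower bound by means of a toric degeneration. By Theorem~\ref{thm:HMPT}, the limit of $s(R_{n,p})$ as $n\to\infty$ exists, but these bounds do not decide whether it is positive. We determine the limit in characteristic two, with a polynomial rate of convergence.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $s(R_{n,2})\le Cn^{-1/24}$ for all $n\ge1$. In particular, $\lim\limits_{n\to\infty}s(R_{n,2})=0$.
\end{theorem}

The exponent that comes out of the argument is $(1-1/\pi)/16=0.0426\ldots$, and we do not claim that it is optimal. Theorem~\ref{thm:main} is a consequence of the following rank estimate.

\begin{theorem}\label{thm:rank}
Let $k$ have characteristic two. Then multiplication by $\det Z$ on $k[Z]/(z_{ij}^2:1\le i,j\le n)$ has rank $O(n^{-1/24}\cdot2^{n^2})$.
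\end{theorem}

Concretely, consider the matrix indexed by subgraphs of $K_{n,n}$ whose $(G,H)$ entry is $1$ if $G\subset H$ and $H\setminus G$ is a perfect matching, and $0$ otherwise. Theorem~\ref{thm:rank} says that its rank over $\F_2$ is a vanishing fraction of its size.

Ranks of this kind are usually bounded by splitting the algebra into a low-degree part and a high-degree part. In commutative algebra, such an argument appears in \cite{WY04}. In combinatorics, it is the lemma of Croot, Lev and Pach \cite{CLP17}, which Petrov \cite{P16} phrased in terms of group algebras. For the determinant, this argument saves only a constant factor, because the degree $n$ is comparable to the square root of the number of variables. We obtain an unbounded saving by splitting along highest weights for $\GL_n$ instead.

The theorem extends to arbitrary determinants, with no dependence on the number of variables.

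\begin{corollary}\label{cor:general}
There is an absolute constant $C$ with the following properties. Let $k$ be a perfect field of characteristic two, and let $R=A/(g)$ be as above.
\begin{enumerate}
\item If $g$ is the determinant of an $n\times n$ matrix with entries in the maximal ideal of $A$, then $s(R)\le Cn^{-1/24}$.
\item If $R$ is a domain with $s(R)>0$, then every maximal Cohen--Macaulay $R$-module of rank one is generated by at most $(C/s(R))^{24}$ elements.
\end{enumerate}
\end{corollary}

Our proof uses that the algebra in Theorem~\ref{thm:rank} is an exterior algebra, and we have not been able to determine the limit for odd $p$. There we only have the following small improvement on $2/3$, which comes from the grading alone.

\begin{theorem}\label{thm:odd}
For every prime $p$, we have $\lim\limits_{n\to\infty}s(R_{n,p})\le\sum_{j\in\Z}(-1)^je^{-\pi^2j^2/6}<0.617$.
\end{theorem}

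\medskip
\textit{Organization}. Section~2 contains the algebraic and probabilistic lemmas. Theorems~\ref{thm:main} and~\ref{thm:rank} are proved in Section~3, Corollary~\ref{cor:general} in Section~4, and Theorem~\ref{thm:odd} in Section~5.

\section{Preliminary lemmas}

The rank of a linear map does not change under field extension, so we may take $k$ to be algebraically closed whenever we estimate one. Except in Observation~\ref{obs:chains} and Section~5, the characteristic is two. Write
\[\rho(g)=2^{-d}\dim_k(gA_2).\]
The first lemma says that this single number controls the $F$-signature. It is an instance of the convexity of the $F$-signature function of Blickle, Schwede and Tucker \cite{BST13}.

\begin{lemma}\label{lem:reduce}
In characteristic two, we have $s(A/(g))\le2\rho(g)$.
\end{lemma}

We give a direct proof, based on an observation that is needed again in Section~5.

\begin{obs}\label{obs:chains}
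In any characteristic, there are monomials $u_1,\dots,u_{a_q}$ such that the elements $g^iu_l$ with $0\le i<q$ and $1\le l\le a_q$ are linearly independent in $A_q$.
\end{obs}

\begin{proof}
Choose the $u_l$ so that the elements $g^{q-1}u_l$ form a basis of $g^{q-1}A_q$. Given a non-trivial linear relation, let $i$ be the least exponent occurring in it, and multiply by $g^{q-1-i}$. As $g^q=0$ in $A_q$, we get a non-trivial relation among the $g^{q-1}u_l$, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Since $k$ is perfect, $u\mapsto u^{q/2}$ is a semilinear isomorphism from $A_2$ onto the subalgebra of $A_q$ generated by $z_1^{q/2},\dots,z_d^{q/2}$. Over this subalgebra, $A_q$ is free of rank $(q/2)^d$. Hence $g^{q/2}A_q$ has dimension $(q/2)^d\dim_k(gA_2)=q^d\rho(g)$. It contains the independent elements $g^iu_l$ with $q/2\le i<q$. Therefore $(q/2)a_q\le q^d\rho(g)$, and the lemma follows from \eqref{eq:def}.
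\end{proof}

By a \emph{partition} we mean a sequence of integers $\lambda_1\ge\dots\ge\lambda_n\ge0$, and we put $\one=(1,\dots,1)$. We write $\mu\trianglelefteq\lambda$ if $\mu_1+\dots+\mu_i\le\lambda_1+\dots+\lambda_i$ for all $i$, with equality for $i=n$. A set $K$ of partitions is \emph{downward closed} if $\mu\trianglelefteq\lambda$ and $\lambda\in K$ imply $\mu\in K$.

Let $s_\lambda$ be the Schur polynomial and let $\lambda'$ be the conjugate of $\lambda$. The dual Cauchy identity \cite[I.4]{M95} gives
\begin{equation}\label{eq:cauchy}
\prod_{i=1}^n(1+t_i)^n=\sum_{\lambda_1\le n}s_{\lambda'}(\one)\,s_\lambda(t_1,\dots,t_n).
\end{equation}
Setting all $t_i=1$, we see that
\begin{equation}\label{eq:measure}
\PP(\lambda)=2^{-n^2}s_\lambda(\one)s_{\lambda'}(\one)
\end{equation}
defines a probability measure on the partitions with $\lambda_1\le n$. All probabilities and expectations below refer to this measure. The next lemma takes the place of the Croot--Lev--Pach lemma.

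\begin{lemma}\label{lem:split}
For every downward closed set $K$ of partitions,
\[\rho(\det Z)\le\PP(\lambda\notin K)+\PP(\lambda-\one\in K).\]
\end{lemma}

The proof uses standard facts on rational $\GL_n$-modules, all of which can be found in \cite[Chapters II.2 and II.4]{J03}. For each partition $\lambda$ there is an induced module $\nabla(\lambda)$. A filtration whose successive quotients are induced modules is called \emph{good}.
\begin{itemize}
\item[(G1)] The character of $\nabla(\lambda)$ is $s_\lambda$. In particular, every partition $\mu$ that is a weight of $\nabla(\lambda)$ satisfies $\mu\trianglelefteq\lambda$. Every non-zero submodule of $\nabla(\lambda)$ has $\lambda$ as a weight.
\item[(G2)] An exact sequence $0\to\nabla(\mu)\to M\to\nabla(\lambda)\to0$ splits unless $\mu\trianglelefteq\lambda$.
\item[(G3)] The exterior powers of the standard module $V=k^n$ are induced modules. A tensor product of modules with good filtrations has a good filtration (this is the theorem of Wang, Donkin and Mathieu).
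\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let $f=\det Z$ and $\Lambda=k[Z]/(z_{ij}^2:1\le i,j\le n)$. Let $\GL_n$ act on $k[Z]$ so that the variables $z_{1j},\dots,z_{nj}$ of each column form the standard basis of a copy of $V$. In characteristic two, the ideal $(z_{ij}^2)$ contains the square of every linear form. So it is invariant, and $\Lambda\cong(\bigwedge V)^{\otimes n}$ as a $\GL_n$-module. By (G3), $\Lambda$ has a good filtration. The character of $\Lambda$ is \eqref{eq:cauchy}, so $\nabla(\lambda)$ occurs $s_{\lambda'}(\one)$ times in this filtration, and these occurrences have total dimension $2^{n^2}\PP(\lambda)$.

Suppose that a quotient $\nabla(\mu)$ with $\mu\notin K$ lies immediately below a quotient $\nabla(\lambda)$ with $\lambda\in K$. As $K$ is downward closed, (G2) allows us to exchange the two. After finitely many exchanges, the quotients indexed by $K$ form a submodule $U\subset\Lambda$. It has codimension $2^{n^2}\PP(\lambda\notin K)$, and by (G1) every partition that is a weight of $U$ belongs to $K$.

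The group acts on $f$ through the determinant character. Hence $fU$ is a submodule, and each of its weights is obtained by adding $\one$ to a weight of $U$. Intersect $fU$ with the good filtration of $\Lambda$. Each successive quotient of the resulting filtration embeds in the corresponding $\nabla(\lambda)$. If this quotient is non-zero, then $\lambda$ is a weight of $fU$ by (G1). In that case $\lambda-\one$ is a weight of $U$. It is a partition, because the weights of $\Lambda$ have non-negative entries, and so $\lambda-\one\in K$. This shows that $\dim fU\le2^{n^2}\PP(\lambda-\one\in K)$. Finally, $\dim f\Lambda\le\dim(\Lambda/U)+\dim fU$.
\end{proof}

To use Lemma~\ref{lem:split}, we need an exponential moment estimate. Let $\Omega=\{0,1,\dots,2n-1\}$, and encode a partition with $\lambda_1\le n$ by the $n$-element set
\[X(\lambda)=\{\lambda_i+n-i:1\le i\le n\}\subset\Omega.\]
The random set $X(\lambda)$ is known to be a Krawtchouk ensemble; see Johansson \cite{Jo01} and Nazarov, Postnova and Scrimshaw \cite{NPS21}. We derive what we need directly. Put $c_j=4^{-j}\binom{2j}{j}$. For an odd element $x=2i-1$ and an even element $y=2j$ of $\Omega$, define
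\begin{equation}\label{eq:b}
b_{xy}=\frac{4\,i\,c_i\,c_{n-i}\cdot c_j\,(n-j)\,c_{n-j}}{(x-y)^2}.
\end{equation}

\begin{lemma}\label{lem:moment}
For every function $h\colon\Omega\to(0,\infty)$,
\[\E\prod_{x\in X(\lambda)}h(x)\le\prod_{x\in\Omega}h(x)^{1/2}\cdot\exp\Biggl(\frac18\sum_{x\text{ odd}}\ \sum_{y\text{ even}}b_{xy}\Bigl(\frac{h(x)}{h(y)}+\frac{h(y)}{h(x)}-2\Bigr)\Biggr).\]
\end{lemma}

\begin{proof}
For $X\subset\Omega$, let $\Delta(X)$ be the product of $|x-y|$ over all unordered pairs of distinct elements of $X$. For $x\in\Omega$, let
\[w(x)=\prod_{y\in\Omega\setminus\{x\}}|x-y|^{-1}=\frac1{x!\,(2n-1-x)!}.\]
The complement of $X=X(\lambda)$ in $\Omega$ is $\{2n-1-x:x\in X(\lambda')\}$, by \cite[I.(1.7)]{M95}. So Weyl's dimension formula shows that $\PP(\lambda)$ is proportional to
\begin{equation}\label{eq:ensemble}
\Delta(X)\Delta(\Omega\setminus X)=\Delta(\Omega)\,\Delta(X)^2\prod_{x\in X}w(x).
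\end{equation}

Let $E(t)$ and $F(t)$ be the monic polynomials of degree $n$ whose roots are the even and the odd elements of $\Omega$, respectively. For even $y$, let $L_y(t)=E(t)/(E'(y)(t-y))$ be the Lagrange polynomial. Consider the $2n\times n$ matrix
\[W_{xy}=\sqrt{w(x)/w(y)}\,L_y(x)\qquad(x\in\Omega,\ y\in\Omega\text{ even}).\]
Its even rows form the identity matrix. Let $Q$ be the square matrix formed by its odd rows.

We first check that $Q$ is orthogonal. For even $y$ and $y'$, the polynomial $L_yL_{y'}$ has degree $2n-2$, so its finite difference of order $2n-1$ vanishes. That is,
\[\sum_{x\in\Omega}(-1)^xw(x)L_y(x)L_{y'}(x)=0,\]
which says that $I-Q^TQ=0$.

Next, let $x=2i-1$ and $y=2j$. Then $w(x)^{-1}=|E(x)F'(x)|$ and $w(y)^{-1}=|E'(y)F(y)|$, and therefore
\[Q_{xy}^2=\left|\frac{E(x)}{F'(x)}\right|\cdot\left|\frac{F(y)}{E'(y)}\right|\cdot\frac1{(x-y)^2}.\]
Using $c_j=(2j-1)!!/(2j)!!$, where $(-1)!!=0!!=1$, we find
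\begin{align*}
\left|\frac{E(x)}{F'(x)}\right|&=\frac{(2i-1)!!\,(2n-2i-1)!!}{(2i-2)!!\,(2n-2i)!!}=2i\,c_i\,c_{n-i},\\
\left|\frac{F(y)}{E'(y)}\right|&=\frac{(2j-1)!!\,(2n-2j-1)!!}{(2j)!!\,(2n-2j-2)!!}=2c_j\,(n-j)\,c_{n-j}.
\end{align*}
Thus $Q_{xy}^2=b_{xy}$.

The $L_y$ form a basis of the polynomials of degree less than $n$. So the square of the maximal minor of $W$ with row set $X$ is proportional to \eqref{eq:ensemble}. By the Cauchy--Binet formula, these squares sum to $\det(W^TW)=2^n$. Let $D_0$ and $D_1$ be the diagonal matrices of values of $h$ at the even and the odd points, and let $B=Q^TD_1Q$. A second application of the Cauchy--Binet formula gives
\[\E\prod_{x\in X(\lambda)}h(x)=\det\frac{D_0+B}{2}=(\det D_0\det D_1)^{1/2}\prod_{l=1}^n\frac{1+\nu_l}{2\sqrt{\nu_l}},\]
where $\nu_1,\dots,\nu_n>0$ are the eigenvalues of $D_0^{-1}B$. For $\nu>0$ we have
\[\frac{1+\nu}{2\sqrt\nu}=\Bigl(1+\frac{\nu+\nu^{-1}-2}{4}\Bigr)^{1/2}\le\exp\Bigl(\frac{\nu+\nu^{-1}-2}{8}\Bigr).\]
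Since $B^{-1}=Q^TD_1^{-1}Q$ and $\sum_{x,y}Q_{xy}^2=n$, the proof is completed by the identity
\[\sum_{l=1}^n(\nu_l+\nu_l^{-1}-2)=\tr(D_0^{-1}B)+\tr(B^{-1}D_0)-2n=\sum_{x,y}Q_{xy}^2\Bigl(\frac{h(x)}{h(y)}+\frac{h(y)}{h(x)}-2\Bigr).\qedhere\]
\end{proof}

Our last lemma evaluates this bound for the functions $h$ that we will use.

\begin{lemma}\label{lem:power}
There is an absolute constant $C_0$ such that, for $a\in\{1,2\}$ and $h(x)=(x+a)^{\pm1/4}$,
\[\E\prod_{x\in X(\lambda)}h(x)\le C_0\,n^{1/(16\pi)}\prod_{x\in\Omega}h(x)^{1/2}.\]
\end{lemma}

\begin{proof}
Let $\Sigma$ be the double sum in Lemma~\ref{lem:moment}. We must show that $\Sigma\le\frac1{2\pi}\log n+O(1)$.

The sequence $c_j^2(j+1/4)$ is increasing, since $(2j+1)^2(4j+5)=(2j+2)^2(4j+1)+1$. By Wallis's formula, it tends to $1/\pi$. Hence, for all $j\ge0$,
\begin{equation}\label{eq:wallis}
c_j\le\bigl(\pi(j+1/4)\bigr)^{-1/2}\qquad\text{and}\qquad jc_j\le(j/\pi)^{1/2}.
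\end{equation}
For $x=2i-1$ and $y=2j$, put $\xi=i-1/4$ and
\[t=\frac{j+1/4}{\xi}=\frac{y+1/2}{x+1/2},\qquad\theta_i=\Bigl(\frac{i}{i-1/4}\cdot\frac{n}{n-i+1/4}\Bigr)^{1/2}.\]
Then $x-y=2\xi(1-t)$. Inserting \eqref{eq:wallis} and $n-j\le n$ into \eqref{eq:b}, we get
\[b_{xy}\le\frac{\theta_i}{\pi^2\xi^2}\cdot\frac{t^{-1/2}}{(1-t)^2}.\]
Moreover, $(y+a)/(x+a)$ lies between $1$ and $t$, so
\[\frac{h(x)}{h(y)}+\frac{h(y)}{h(x)}-2\le t^{1/4}+t^{-1/4}-2=t^{-1/4}(1-t^{1/4})^2.\]
The $(x,y)$ term of $\Sigma$ is therefore at most $\theta_iG(t)/(\pi^2\xi^2)$, where
\[G(t)=\frac{t^{-3/4}}{(1+t^{1/4}+t^{1/2}+t^{3/4})^2}.\]

The substitution $t=u^4$ gives
\[\int_0^\infty G(t)\,dt=\int_0^\infty\frac{4\,du}{(1+u)^2(1+u^2)^2}=\int_0^\infty\Bigl(\frac1{1+u}+\frac{1-u}{1+u^2}\Bigr)^2du=\frac\pi2.\]
Here the two squares integrate to $1$ and $\pi/2-1$, while the integral of the cross term changes sign under $u\mapsto1/u$ and so vanishes. As $G$ is decreasing, we obtain
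\[\sum_{j\ge0}G\Bigl(\frac{j+1/4}{\xi}\Bigr)\le G\Bigl(\frac1{4\xi}\Bigr)+\xi\int_0^\infty G(t)\,dt\le(4\xi)^{3/4}+\frac{\pi\xi}2.\]
Consequently,
\[\Sigma\le\sum_{i=1}^n\theta_i\Bigl(\frac1{2\pi(i-1/4)}+\frac1{(i-1/4)^{5/4}}\Bigr).\]
For $i\le n/2$ we have $\theta_i=1+O(1/i+i/n)$, and these terms contribute $\frac1{2\pi}\log n+O(1)$. The remaining terms contribute $O(1)$, because $\sum_{i>n/2}\theta_i=O(n)$.
\end{proof}

\section{The generic determinant in characteristic two}

Before proving Theorems~\ref{thm:main} and~\ref{thm:rank}, we explain where the saving comes from. The usual degree argument is the case $K=\{\lambda:|\lambda|\ge(n^2-n)/2\}$ of Lemma~\ref{lem:split}. The size $|\lambda|$ is binomially distributed with standard deviation $n/2$, and adding $\one$ increases it by $n$. A shift of two standard deviations gives only a constant bound.

Instead, we use the statistic $\sum_{x\in X(\lambda)}\log(x+2)$, which is most sensitive to the shortest rows of $\lambda$. Concavity of the logarithm makes its upper level sets downward closed. Roughly speaking, each dyadic range of $x$ contributes a constant both to its variance and to its change under $\lambda\mapsto\lambda+\one$. The shift is then of order $\log n$, against a standard deviation of order $\sqrt{\log n}$. Lemma~\ref{lem:power} is the precise form of this comparison.

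\begin{proof}[Proof of Theorem~\ref{thm:rank}]
For a partition $\lambda$, let
\[H(\lambda)=\prod_{i=1}^n(\lambda_i+n-i+2)^{1/4},\]
and for $\tau>0$ let $K=\{\lambda:H(\lambda)\ge\tau\}$. If $\mu\trianglelefteq\lambda$, then the decreasing sequence $(\mu_i+n-i+2)_i$ is majorized by $(\lambda_i+n-i+2)_i$. Karamata's inequality for the concave function $\log$ then gives $H(\mu)\ge H(\lambda)$. So $K$ is downward closed.

By Markov's inequality and Lemma~\ref{lem:power},
\[\PP(\lambda\notin K)\le\tau\,\E\prod_{x\in X(\lambda)}(x+2)^{-1/4}\le\tau\,C_0\,n^{1/(16\pi)}\bigl((2n+1)!\bigr)^{-1/8}.\]
If $\lambda-\one\in K$, then $\prod_{x\in X(\lambda)}(x+1)^{1/4}=H(\lambda-\one)\ge\tau$. So in the same way,
\[\PP(\lambda-\one\in K)\le\tau^{-1}\,\E\prod_{x\in X(\lambda)}(x+1)^{1/4}\le\tau^{-1}C_0\,n^{1/(16\pi)}\bigl((2n)!\bigr)^{1/8}.\]
The two bounds agree for $\tau=\bigl((2n)!\,(2n+1)!\bigr)^{1/16}$. With this choice, Lemma~\ref{lem:split} yields
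\[\rho(\det Z)\le2C_0\,n^{1/(16\pi)}(2n+1)^{-1/16}\le2C_0\,n^{-(1-1/\pi)/16}.\]
Since $\pi>3$, we have $(1-1/\pi)/16>1/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce} and Theorem~\ref{thm:rank}, we have $s(R_{n,2})\le2\rho(\det Z)=O(n^{-1/24})$.
\end{proof}

\section{Arbitrary determinants in characteristic two}

We now deduce Corollary~\ref{cor:general}, by showing that $\rho$ is largest for the generic matrix. The second part uses the matrix factorizations of Eisenbud \cite{E80}.

\begin{proof}[Proof of Corollary~\ref{cor:general}]
For (1), let $g=\det\Phi$, where $\Phi$ is an $n\times n$ matrix with entries in the maximal ideal of $A$. By Lemma~\ref{lem:reduce} and Theorem~\ref{thm:rank}, it is enough to show that $\rho(g)\le\rho(\det Z)$. For this we may assume that $k$ is algebraically closed.

Let $Y=(y_{ij})$ be an $n\times n$ matrix of new variables, and let $B=A_2[Y]/(y_{ij}^2:1\le i,j\le n)$. For $t\in k$, let $r(t)$ be the rank of multiplication by $\det(\Phi+tY)$ on $B$. Every entry of $\Phi$ has square zero in $A_2$. Hence, for $t\ne0$, the substitution $y_{ij}\mapsto\Phi_{ij}+ty_{ij}$ is an $A_2$-algebra automorphism of $B$. It follows that $r(t)=2^{d+n^2}\rho(\det Z)$ for all $t\neq0$, whereas $r(0)=2^{d+n^2}\rho(g)$. A minor that is non-zero at $t=0$ is non-zero for all but finitely many $t$. So $r(0)\le r(t)$ for some $t\ne0$, which proves (1).

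For (2), let $M$ be a maximal Cohen--Macaulay module of rank one that is minimally generated by $n$ elements. By the Auslander--Buchsbaum formula, its minimal free resolution over $A$ has the form
\[0\longrightarrow A^n\xrightarrow{\ \Phi\ }A^n\longrightarrow M\longrightarrow0,\]
where the entries of $\Phi$ lie in the maximal ideal. Since $gM=0$, there is a matrix $\Psi$ with $\Phi\Psi=gI$. As $g$ is prime, $\det\Phi$ is therefore a unit times a power of $g$. The exponent is the length of $M_{(g)}$ over the discrete valuation ring $A_{(g)}$, and this length is the rank of $M$, namely $1$. Thus $R=A/(\det\Phi)$, and (1) gives $n\le(C/s(R))^{24}$.
\end{proof}

\section{The generic determinant in arbitrary characteristic}

It remains to prove Theorem~\ref{thm:odd}. This is a degree count in the spirit of \cite{WY04}, using only that $\det Z$ is a form of degree $n$ in $n^2$ variables.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
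Let $g=\det Z$ and $d=n^2$. Fix a positive integer $J$ and take $q\ge J$. For $D\in\Z$, define
\[\omega(D)=\sum_{|j|<J}(-1)^j\Bigl(1-\frac{|j|}J\Bigr)\exp\Bigl(2\pi\sqrt{-1}\,j\,\frac{D-d(q-1)/2}{qn}\Bigr).\]
This is a value of the Fej\'er kernel, so $\omega(D)\ge0$. Also $\sum_{i=0}^{q-1}\omega(D+in)=q$ for every $D$, as only the term $j=0$ survives the summation. The elements $g^iu_l$ of Observation~\ref{obs:chains} are linearly independent and homogeneous of degree $\deg u_l+in$. Summing $\omega$ over their degrees gives
\[qa_q\le\sum_D\omega(D)\dim_k(A_q)_D=q^d\sum_{|j|<J}(-1)^j\Bigl(1-\frac{|j|}J\Bigr)\Bigl(\frac{\sin(\pi j/n)}{q\sin(\pi j/(qn))}\Bigr)^d.\]
Here we used that the Hilbert series of $A_q$ is $(1+t+\dots+t^{q-1})^d$, and the last fraction is read as $1$ when $j=0$. Dividing by $q^d$ and letting $q\to\infty$, we get
\[s(R_{n,p})\le\sum_{|j|<J}(-1)^j\Bigl(1-\frac{|j|}J\Bigr)\Bigl(\frac{\sin(\pi j/n)}{\pi j/n}\Bigr)^{n^2}.\]
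As $n\to\infty$, the last factor tends to $e^{-\pi^2j^2/6}$. Letting $J\to\infty$ afterwards gives the bound $\sum_{j\in\Z}(-1)^je^{-\pi^2j^2/6}$. This alternating series is at most $1-2e^{-\pi^2/6}+2e^{-2\pi^2/3}<0.617$.
\end{proof}

\end{document}
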